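# Four multitwists and surface bundles over the genus-two surface

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monden proved that for $g\ge 39|n|$ there is a $\Sigma_g$-bundle over $\Sigma_2$ with signature $4n$ and a section of self-intersection zero. We give a short proof, which works for $g\ge 10|n|$. The monodromy comes from one relation among four multitwists, and the signature is read off from the winding number of a triangle.

## 1. Introduction

Let $\Sigma_g$ be the closed oriented surface of genus $g$, and let $\Sigma_g^1$ be $\Sigma_g$ minus an open disc. A *0-section* of a surface bundle is a section of self-intersection zero.

> **Theorem.** For every integer $n$ and every $g\ge 10|n|$, there is a $\Sigma_g$-bundle over $\Sigma_2$ with signature $4n$ and a 0-section.

**Previous results.** The signature of a surface bundle over a surface is divisible by 4, and it vanishes if the base has genus at most 1 (Meyer [Me]). Bryan and Donagi [BD] found the first examples of nonzero signature over $\Sigma_2$. Their smallest has fibre genus 25 and signature 16.

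Monden [Mo, Theorem A] proved the theorem above for $g\ge 39|n|$. He combines thirteen lantern relators with a chain relator and merges the resulting commutators by a sequence of lemmas. To compute the signature, he tracks the relators used at every step.

The best previous bound known to us is due to Baykur and Korkmaz [BK]. They obtain signature 4 for $g\ge15$, and disjoint copies of their relation give the theorem for $g\ge15|n|$. They first construct bundles over bases of higher genus, and then lower the base genus by an argument of Tsuboi and of Burago–Ivanov–Polterovich.

**What is new.** We write down a relation
$$M_1M_2M_3M_4=1$$
in which each $M_i$ is a product of powers of Dehn twists along disjoint curves with connected complement. Such a product is determined up to conjugacy by its list of exponents. Counting exponents shows that $M_2$ is conjugate to $M_1^{-1}$ and $M_4$ to $M_3^{-1}$, so the left side is already a product of two commutators.

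The proof needs no auxiliary bundle, no reduction of the number of commutators, and no presentation of the mapping class group. It uses only the four classical facts in Section 2.

The constant 10 is also new. It settles five of the eighteen pairs of fibre and base genera left open in [BK], namely $(g,2)$ for $10\le g\le14$. Theorems B–E of [Mo] are separate results and are not treated here.

**Credit for the ingredients.** Forming a commutator from two matching collections of twists is a well-known device, as is taking powers of the lantern relation; see [EKKOS, Mo, BK]. Nine-holed torus relations were first found by Korkmaz and Ozbagci [KO]; see also [HH]. Our version (2) is modelled on the Hesse pencil of plane cubics, and we prove it directly. The use of preferred lifts of Dehn twists to a central extension is also standard.

## 2. Conventions and classical facts

Curves are simple and closed. Mapping classes fix the boundary pointwise, and products act from right to left. All embeddings and gluings respect orientations. We write $[A,B]=ABA^{-1}B^{-1}$.

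The Dehn twist along $c$ is $t_c$. Twists along disjoint curves commute, and $ft_cf^{-1}=t_{f(c)}$. We fix the sign of the intersection form so that $t_c$ acts on homology by $T_{[c]}$, where
$$T_v(w)=w+\langle w,v\rangle v .$$

A *multitwist* is a product $t_{c_1}^{k_1}\cdots t_{c_m}^{k_m}$ along specified disjoint curves. Its *type* is the unordered list $(k_1,\dots,k_m)$. It is *nonseparating* if the complement of $c_1\cup\dots\cup c_m$ is connected.

**(A) Chain relation** [FM, §3.5 and §4.4]. Let $a,b$ be the twists along two curves meeting once in a one-holed torus with boundary $\partial$. Then $aba=bab$ and $(ab)^6=t_\partial$.

**(B) Lantern relation** [FM, §5.1]. A four-holed sphere with suitably labelled boundary circles $d_0,d_1,d_2,d_3$ contains curves $x_1,x_2,x_3$ such that
$$t_{x_1}t_{x_2}t_{x_3}=t_{d_0}t_{d_1}t_{d_2}t_{d_3},$$
where $x_j$ separates $d_0$ and $d_j$ from the other two boundary circles.

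**(C) Change of coordinates** [FM, §1.3]. Given two ordered lists of $m$ disjoint curves in $\Sigma_g^1$, each with connected complement, some mapping class carries the first list to the second.

**(D) Bundles and the signature formula** [A, Me]. For $g\ge2$, a relation $[A_1,B_1][A_2,B_2]=1$ in $\operatorname{Mod}(\Sigma_g^1)$ defines a $\Sigma_g^1$-bundle over $\Sigma_2$ with trivialized boundary. Gluing in $D^2\times\Sigma_2$ gives a $\Sigma_g$-bundle $E$ with the 0-section $\{0\}\times\Sigma_2$.

Put $V=H_1(\Sigma_g^1;\mathbb R)$, and let $\widetilde{\mathrm{Sp}}(V)\to\mathrm{Sp}(V)$ be the universal cover. Its kernel $\pi_1\mathrm{Sp}(V)$ is central and infinite cyclic, with generator $z$, say. For every symplectic plane $U\subset V$, the map $\pi_1\mathrm{Sp}(U)\to\pi_1\mathrm{Sp}(V)$ is an isomorphism. Choose any lifts $\tilde A_i,\tilde B_i\in\widetilde{\mathrm{Sp}}(V)$ of the actions of $A_i,B_i$ on $V$. Then
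$$[\tilde A_1,\tilde B_1][\tilde A_2,\tilde B_2]=z^k\quad\Longrightarrow\quad|\sigma(E)|=4|k|.$$
This is the Atiyah–Meyer formula $\sigma=\pm4c_1$ for the flat symplectic bundle of fibre homology. The integer $k$ is the obstruction to trivializing that bundle, which is its first Chern number up to sign.

## 3. Two relations in genus five

**Lemma 1 (torus block).** *On $\Sigma_5^1$ there are nonseparating multitwists $P_1,\dots,P_4$, each of type $(1,1,1,-1,-1)$, with $P_1P_2P_3P_4=1$.*

*Proof.* Let $X$ be $\mathbb R^2$ minus the open discs of radius $1/10$ about the points of $\mathbb Z^2$. Orient the one-holed torus $X/\mathbb Z^2$ so that its intersection form is $\det$. Put
$$v_1=(1,0),\qquad v_2=(1,1),\qquad v_3=(1,2),\qquad v_4=(0,1).$$
Let $c_i\subset X/\mathbb Z^2$ be the image of the line $\{x:\det(x,v_i)=\frac12\}$. It is a curve of class $v_i$.

*Step 1: a relation with one hole.* Put $a=t_{c_1}$ and $b=t_{c_4}$. A nonseparating curve in a one-holed torus is determined up to isotopy by its homology class, so $b(c_1)=c_2$ and $b^2(c_1)=c_3$. The element $a^3b$ is conjugate to $a^2ba=(ab)^2$. Since $t_\partial$ is central, (A) gives
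$$t_\partial=(a^3b)^3=a^3\,(bab^{-1})^3\,(b^2ab^{-2})^3\,b^3=t_{c_1}^3t_{c_2}^3t_{c_3}^3t_{c_4}^3. \tag{1}$$

*Step 2: lift it to nine holes.* The cover $X/3\mathbb Z^2$ is a torus with nine boundary circles $\delta(p)$, for $p\in(\mathbb Z/3)^2$. The preimage of $c_i$ consists of three disjoint curves, each covering $c_i$ with degree 3. They cut the cover into three holed annuli, indexed by $\mathbb Z/3$, and the hole $p$ lies in annulus number $\det(p,v_i)$.

Let $N_i$ be the product of the twists along these three curves. Then $N_i$ is a lift of $t_{c_i}^3$, and $\prod_p t_{\delta(p)}$ is a lift of $t_\partial$. Isotopies fixing the boundary lift to isotopies fixing the boundary, and a deck transformation fixing the boundary is trivial. Hence (1) lifts to
$$N_1N_2N_3N_4=\prod_{p\in(\mathbb Z/3)^2}t_{\delta(p)}. \tag{2}$$

*Step 3: close up the holes.* Cap the hole $0$ with a disc, so that $t_{\delta(0)}=1$. The other eight holes are $\pm v_1,\dots,\pm v_4$ modulo 3. Join them in pairs by four tubes:
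$$v_1\leftrightarrow v_2,\qquad -v_1\leftrightarrow -v_2,\qquad v_3\leftrightarrow v_4,\qquad -v_3\leftrightarrow -v_4 .$$
Remove a disc from the interior of one tube. The result is $\Sigma_5^1$. With indices modulo 4, define
$$P_i=N_i\;t_{\delta(v_{i+2})}^{-1}\;t_{\delta(-v_{i+2})}^{-1}.$$
This is a multitwist of the required type. The twists $t_{\delta(p)}$ commute with all the $N_i$, so (2) gives $P_1P_2P_3P_4=1$.

Now cut along the five curves of $P_i$. The two tubes attached at $\pm v_i$ are not cut. They start in annulus $0$ and end in annuli $1$ and $-1$, because $\det(v_1,v_2)=\det(v_3,v_4)=1$. So the three annuli remain connected to one another. Each of the other two tubes is cut at only one end, and so remains attached. Hence $P_i$ is nonseparating. ∎

**Lemma 2 (planar block).** *On $\Sigma_5^1$ there are nonseparating multitwists $Q_1,\dots,Q_4$ with $Q_1Q_2Q_3Q_4=1$, where*

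- *$Q_1$ and $Q_2$ have type $(2,2,-2,-2,-1)$;*
- *$Q_3$ and $Q_4$ have type $(1,1,-1,-1,-1)$.*

*All their curves lie in one planar subsurface.*

*Proof.* In (B) the right side is central, so $t_{x_1}$ commutes with $t_{x_2}t_{x_3}$. Put $y=t_{x_2}^{-1}(x_3)$. Squaring the lantern relation gives
$$(t_{d_0}t_{d_1}t_{d_2}t_{d_3})^2=t_{x_1}^2(t_{x_2}t_{x_3})^2=t_{x_1}^2\,t_{x_2}^2\,t_y\,t_{x_3}.$$
Thus $R_1R_2R_3R_4=t_{d_0}^2$, where
$$R_1=t_{x_1}^2t_{d_2}^{-2},\qquad R_2=t_{x_2}^2t_{d_3}^{-2},\qquad R_3=t_y\,t_{d_1}^{-1},\qquad R_4=t_{x_3}t_{d_1}^{-1}.$$

Each $R_i$ uses one interior curve $x$ and one boundary circle $d$. In each case $x$ separates $d$ from $d_0$. (The curve $y$ partitions the boundary circles in the same way as $x_3$.) So each of the two sides of $x$ contains one of the two boundary circles other than $d$ and $d_0$.

Take a second copy of the four-holed sphere, with corresponding elements $R_i'$, and glue the two copies along $d_0$. This gives a six-holed sphere. Glue its six boundary circles to six boundary circles of a seven-holed sphere $H$. The result is $\Sigma_5^1$. Define
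$$Q_i=R_i\,R_i'\,t_{d_0}^{-1}.$$
These multitwists have the stated types, their curves lie in the six-holed sphere, and their product is $t_{d_0}^2t_{d_0}^2t_{d_0}^{-4}=1$.

The curves of $Q_i$ divide the six-holed sphere into four pairs of pants. As observed above, each of them remains attached to $H$ along an uncut circle. Hence $Q_i$ is nonseparating. ∎

## 4. The bundle

For $n=0$, take the product bundle. Reversing the orientation of the base changes the sign of the signature and preserves 0-sections. It therefore suffices to treat $n\ge1$, and to find a bundle with a 0-section and $|\sigma|=4n$.

Let $g\ge10n$. Choose $2n$ disjoint copies of $\Sigma_5^1$ in the interior of $\Sigma_g^1$. Their complement is connected. Regard $n$ of them as torus blocks and the other $n$ as planar blocks. Let $M_i$ be the product of the $n$ copies of $P_i$ and the $n$ copies of $Q_i$. Then each $M_i$ is a nonseparating multitwist, and $M_1M_2M_3M_4=1$.

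The number of curves with each exponent is as follows.

| exponent | $+1$ | $-1$ | $+2$ | $-2$ |
|---|---|---|---|---|
| $M_1$ or $M_2$ | $3n$ | $3n$ | $2n$ | $2n$ |
| $M_3$ or $M_4$ | $5n$ | $5n$ | $0$ | $0$ |

By (C), there is a mapping class $f$ which, for every $k$, carries the curves of exponent $k$ in $M_1$ to the curves of exponent $-k$ in $M_2$. There is likewise a mapping class $h$ for $M_3$ and $M_4$. Then $M_2=fM_1^{-1}f^{-1}$ and $M_4=hM_3^{-1}h^{-1}$, so
$$[M_1,f]\,[M_3,h]=1\qquad\text{in }\operatorname{Mod}(\Sigma_g^1).$$
By (D), this defines a $\Sigma_g$-bundle $E\to\Sigma_2$ with a 0-section.

## 5. The signature

Since $V$ is simply connected, the map $v\mapsto T_v$ has a unique continuous lift $v\mapsto\tau_v\in\widetilde{\mathrm{Sp}}(V)$ with $\tau_0=1$. By uniqueness,
$$\tau_{-v}=\tau_v,\qquad \phi\,\tau_v\,\phi^{-1}=\tau_{\phi(v)}\quad\text{for all }\phi\in\widetilde{\mathrm{Sp}}(V). \tag{3}$$
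In particular, $\tau_u$ and $\tau_v$ commute when $\langle u,v\rangle=0$.

For a multitwist $M=\prod t_{c_j}^{k_j}$, put $\tilde M=\prod\tau_{[c_j]}^{k_j}$. Choose any lifts $\tilde f,\tilde h$ of the actions of $f,h$. By (3),
$$[\tilde M_1,\tilde f]\,[\tilde M_3,\tilde h]=\tilde M_1\tilde M_2\tilde M_3\tilde M_4. \tag{4}$$
Factors from different blocks commute. So (4) is the product of one factor $\tilde P_1\tilde P_2\tilde P_3\tilde P_4$ for each torus block and one factor $\tilde Q_1\tilde Q_2\tilde Q_3\tilde Q_4$ for each planar block. We evaluate these with the following observation.

**Lemma 3.** *Let $U\subset V$ be a symplectic subspace, possibly zero, and let $I\subset U^\perp$ be isotropic. Suppose $u_j\in U$ and $e_j\in I$ satisfy $\prod_jT_{u_j+e_j}^{k_j}=1$. Then*
$$\prod_j\tau_{u_j+e_j}^{k_j}=\prod_j\tau_{u_j}^{k_j}.$$

*Proof.* For each $s>0$, there is a symplectic map that fixes $U$ pointwise and multiplies $I$ by $s$. To obtain it, extend a basis of $I$ to a symplectic basis of $U^\perp$ and multiply the dual vectors by $1/s$. The left side is central, so conjugating it by a lift of this map does not change it. By (3), it therefore equals $\prod_j\tau_{u_j+se_j}^{k_j}$. Let $s\to0$. ∎

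**A planar block contributes $1$.** Its curves lie in a planar subsurface, so their classes span an isotropic subspace. Apply Lemma 3 with $U=0$.

**A torus block contributes a generator of $\pi_1\mathrm{Sp}(V)$.** Its curves lie in the eight-holed torus obtained by capping the hole $0$. Let $I$ be spanned by the classes of the $\delta(p)$. Let $U$ be the plane with basis given by one lift of $c_1$ and one lift of $c_4$. These two curves meet once, and they identify $U$ with $(\mathbb R^2,\det)$.

Every curve in the eight-holed torus has class in $U\oplus I$, and its $U$-component is its class in the closed torus. This component is $\pm v_i$ for each of the three lifts of $c_i$, and $0$ for each $\delta(p)$. Lemma 3 gives
$$\tilde P_1\tilde P_2\tilde P_3\tilde P_4=\tau_{v_1}^3\,\tau_{v_2}^3\,\tau_{v_3}^3\,\tau_{v_4}^3. \tag{5}$$

This element of $\pi_1\mathrm{Sp}(V)$ is represented by the loop
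$$T_{s_1v_1}^3T_{s_2v_2}^3T_{s_3v_3}^3T_{s_4v_4}^3\quad\text{in }\mathrm{Sp}(U)=\mathrm{SL}_2(\mathbb R),$$
where $s_4,s_3,s_2,s_1$ increase from $0$ to $1$, one after another in that order. We have $T_{sv}^3(w)=w+3s^2\det(w,v)\,v$. So, along this loop, the vector $(1,0)$ moves on straight segments:
$$(1,0)\xrightarrow{\;v_4\;}(1,3)\xrightarrow{\;v_3\;}(-2,-3)\xrightarrow{\;v_2\;}(1,0)\xrightarrow{\;v_1\;}(1,0).$$
This path is a triangle with barycentre $0$, so it winds once around the origin. Evaluation at $(1,0)$ is a homotopy equivalence $\mathrm{SL}_2(\mathbb R)\to\mathbb R^2\setminus\{0\}$. Hence the loop generates $\pi_1\mathrm{Sp}(U)$, and (5) equals $z^{\pm1}$.

The sign is the same for all torus blocks. Indeed, their planes $U$, with the chosen bases, are carried to one another by elements of $\mathrm{Sp}(V)$. By (3), their central elements (5) are conjugate, and hence equal.

Therefore (4) equals $z^{\pm n}$, and (D) gives $|\sigma(E)|=4n$. This proves the theorem. ∎

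**Corollary.** *For $n\ne0$, let $h_g(n)$ be the least base genus of a $\Sigma_g$-bundle with signature $4n$. Then $h_g(n)=2$ for $g\ge10|n|$, and $h_g(n)\le|n|+1$ for $g\ge10$.*

*Proof.* The first statement follows from the theorem and the vanishing of the signature over bases of genus at most 1. For the second, pull back a bundle of signature $\pm4$ to a connected $|n|$-fold cover of $\Sigma_2$. ∎

## References

[A] M. F. Atiyah, *The signature of fibre-bundles*, in Global Analysis (Papers in Honor of K. Kodaira), Univ. Tokyo Press, 1969, 73–84.

[BD] J. Bryan and R. Donagi, *Surface bundles over surfaces of small genus*, Geom. Topol. 6 (2002), 59–67.

[BK] R. İ. Baykur and M. Korkmaz, *Geography of surface bundles over surfaces*, arXiv:2302.06702.

[EKKOS] H. Endo, M. Korkmaz, D. Kotschick, B. Ozbagci and A. Stipsicz, *Commutators, Lefschetz fibrations and the signatures of surface bundles*, Topology 41 (2002), 961–977.

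[FM] B. Farb and D. Margalit, *A Primer on Mapping Class Groups*, Princeton University Press, 2012.

[HH] N. Hamada and K. Hayano, *Classification of genus-1 holomorphic Lefschetz pencils*, arXiv:2008.02925.

[KO] M. Korkmaz and B. Ozbagci, *On sections of elliptic fibrations*, arXiv:math/0604516.

[Me] W. Meyer, *Die Signatur von Flächenbündeln*, Math. Ann. 201 (1973), 239–264.

[Mo] N. Monden, *Signatures of surface bundles and stable commutator lengths of Dehn twists*, arXiv:1804.01798.
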